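\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\Ln}{\mathcal L_n}

\begin{document}
\title{Toeplitz determinants with an almost vanishing symbol on an arc: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charlier and Claeys showed by Riemann-Hilbert analysis that a large Toeplitz determinant with a symbol supported on an arc is asymptotically unchanged when the gap is filled with a sufficiently small weight. We give a short proof based on Cauchy's formula and a compactness argument. It applies to any continuous complex potential and is uniform as the gap closes. We also show that the error term originally stated for a closing gap is too small, and we replace it by the optimal one.
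\end{abstract}

\section{Introduction}

Let $\theta_0\in(0,\pi)$, and split the unit circle $S_1$ into the arc $\gamma=\{e^{i\theta}:|\theta|\le\theta_0\}$ and the gap $\gamma^c=S_1\setminus\gamma$. Given a continuous function $W:S_1\to\mathbb C$ and $s\ge0$, the object of this paper is the determinant
\begin{equation}
D_n(s,\theta_0,W)=\det(f_{j-k})_{j,k=0}^{n-1},\qquad f_j=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})e^{-ij\theta}d\theta,
\end{equation}
with symbol
\begin{equation}
f(z)=e^{W(z)}\times\begin{cases}1,&z\in\gamma,\\ s,&z\in\gamma^c.\end{cases}
\end{equation}

For fixed $s\in(0,1)$ and smooth $W$, the large $n$ behavior is of Fisher-Hartwig type \cite{DIK}. For $s=0$ it is quite different. It was found by Widom \cite{Widom} for smooth, real and even $W$, and for $W=0$ it reads
\begin{equation}\label{Widom}
\ln D_n(0,\theta_0,0)=n^2\ln\sin\frac{\theta_0}2-\frac14\ln\Big(n\cos\frac{\theta_0}2\Big)+\frac{\ln2}{12}+3\zeta'(-1)+o(1).
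\end{equation}
Krasovsky \cite{Krasovsky} extended \eqref{Widom} to closing gaps with $n(\pi-\theta_0)\to\infty$. Charlier and Claeys \cite[Theorem 1.1]{CC} then proved, for analytic $W$, that the behavior at $s=0$ persists for $s\le e^{-x_cn}$, where
\begin{equation}\label{xc}
x_c=-2\ln\tan\frac{\theta_0}4.
\end{equation}
For $W=0$ and $s=e^{-xn}$ with $0<x<x_c$, the leading term was later computed in \cite{CC2}.

The proof in \cite{CC} integrates a differential identity, and relies on a steepest descent analysis of a Riemann-Hilbert problem with three local parametrices. We will prove the result without any asymptotics for orthogonal polynomials, eigenvalues or special functions. The relevant small parameter is
\begin{equation}\label{eta}
\eta=\frac{e^{x_cn}s}{\sqrt{n(\pi-\theta_0)}}.
\end{equation}

\begin{theorem}\label{main}
Let $W:S_1\to\mathbb C$ be continuous and let $\epsilon\in(0,\pi)$. There are constants $M,C>0$ such that, for $\epsilon\le\theta_0\le\pi-\frac Mn$ and $0\le s\le e^{-x_cn}$, we have $D_n(s,\theta_0,W)\ne0$ and
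\begin{equation}\label{mainbound}
\left|\ln D_n(s,\theta_0,W)-\ln D_n(0,\theta_0,W)\right|\le C\eta,
\end{equation}
the logarithm being continuous in $s$. In particular,
\begin{equation}\label{o1}
\ln D_n(s,\theta_0,W)=\ln D_n(0,\theta_0,W)+o(1),\qquad\mbox{as $n\to\infty$, $s\to0$,}
\end{equation}
uniformly in this range. For $\epsilon\le\theta_0\le\pi-\epsilon$, the error term is $\bigO(n^{-1/2}e^{x_cn}s)$.
\end{theorem}

The estimate \eqref{mainbound} cannot be improved, as the next result shows.

\begin{proposition}\label{sharp}
Let $W$ be real and continuous and let $\epsilon\in(0,\pi)$. There are constants $c,C>0$ such that, for $n\ge2/\epsilon$, $\epsilon\le\theta_0\le\pi-\frac1n$ and all $s\ge0$,
\begin{equation}\label{twosided}
\ln(1+c\eta)\le\ln D_n(s,\theta_0,W)-\ln D_n(0,\theta_0,W)\le C\eta.
\end{equation}
\end{proposition}

\begin{remark}\label{correction}
Theorem \ref{main} contains all the assertions of \cite[Theorem 1.1]{CC} except one, which is false as stated. For $\theta_0$ approaching $\pi$, the error term is given there (we refer to the arXiv version) as
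\[
\bigO\big((\pi-\theta_0)^{1/2}n^{-1/2}e^{x_cn}s\big)=\bigO\big((\pi-\theta_0)\eta\big).
\]
Since $\eta$ is bounded in the range of the theorem, the lower bound in \eqref{twosided} contradicts this whenever $\theta_0\to\pi$ and $s>0$, already for $W=0$. The exponent of $\pi-\theta_0$ should be $-1/2$, as in \eqref{mainbound}. The missing factor appears to come from the derivative of the global parametrix in \cite{CC}, which is of order $(\pi-\theta_0)^{-1}$ at $-1$.
\end{remark}

\begin{remark}
Our starting point, a ratio of determinants estimated by a trace norm, is the one used by Bothner, Deift, Its and Krasovsky \cite[Section 1]{BDIK} for the sine kernel. Their argument concerns a positive operator and takes Slepian's eigenvalue asymptotics \cite{Slepian} as input; the analogous asymptotics for $W=0$ and fixed $\theta_0$ are in \cite{Slepian2}. We replace this input by a direct bound of Bernstein-Walsh type.

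For complex $W$ positivity is lost, and even $D_n(0,\theta_0,W)\ne0$ needs a proof. For a fixed arc and smooth $W$, this non-vanishing also follows from the Szeg\H{o} type theorem of Duits and Kozhan \cite{DK}. We need a bound on an inverse matrix, uniformly in $\theta_0$. To get it, we adapt to an arc the classical treatment of finite sections by factorization and compactness \cite{GF}, using explicit test functions as in the $T$-coercivity method \cite{Ciarlet}. No result from these works is used in the proofs.
\end{remark}

\subsection*{Application: sine kernel determinants}

Let $\mathcal K_y$ be the operator on $L^2(-y,y)$ with kernel $\frac{\sin\pi(x-t)}{\pi(x-t)}$. If $\theta_0=\pi(1-\frac{2y}n)$ and $n\to\infty$, then $nx_c\to2\pi y$ and $D_n(s,\theta_0,0)\to\det(1-(1-s)\mathcal K_y)$, see \cite{DIKhist}. Proposition \ref{sharp} therefore gives, with absolute constants $c,C>0$,
\[
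\ln\Big(1+c\,\frac{e^{2\pi y}s}{\sqrt y}\Big)\le\ln\frac{\det(1-(1-s)\mathcal K_y)}{\det(1-\mathcal K_y)}\le C\,\frac{e^{2\pi y}s}{\sqrt y},\qquad y\ge1,\quad s\in[0,1].
\]
This agrees with \cite{BDIK}. The right hand side tends to $0$ as $y\to\infty$ with $s\le e^{-2\pi y}$, so the large gap asymptotics deduced in \cite{CC} survive the correction in Remark \ref{correction}.

\subsection*{Outline}

In Section \ref{sec:id} we write $D_n(s,\theta_0,W)/D_n(0,\theta_0,W)$ as $\det(I+sA^{-1}B)$. We bound the trace norm of $B$ in Section \ref{sec:K} and the norm of $A^{-1}$ in Section \ref{sec:A}; the latter section is needed only for non-real $W$. Theorem \ref{main} and Proposition \ref{sharp} are deduced in Section \ref{sec:proof}. Throughout, $\delta=\pi-\theta_0$, and $c,C$ are positive constants which depend only on $W$ and $\epsilon$ and may change from line to line.

\section{A ratio identity for Toeplitz determinants}\label{sec:id}

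Let $\langle u,v\rangle=\frac1{2\pi}\int_0^{2\pi}u\overline v\,d\theta$ be the inner product of $L^2(S_1)$, let $\chi$ be the indicator function of $\gamma$, and write $\|u\|_\gamma=\|\chi u\|$. We work in the $n$-dimensional space
\[
\Ln=\operatorname{span}\{z^j:-\lfloor n/2\rfloor\le j<\lceil n/2\rceil\}.
\]
Up to the factor $z^{\lfloor n/2\rfloor}$, which has modulus $1$ on $S_1$, its elements are the polynomials of degree less than $n$. Choose a basis $\phi_1,\dots,\phi_n$ of $\Ln$ which is orthonormal for $\|\cdot\|_\gamma$, and define $n\times n$ matrices $A,B$ by
\[
A_{jk}=\langle\chi e^W\phi_k,\phi_j\rangle,\qquad B_{jk}=\langle(1-\chi)e^W\phi_k,\phi_j\rangle.
\]
Since $f_{j-k}=\langle fz^k,z^j\rangle$, the Toeplitz matrix and $A+sB$ represent the same sesquilinear form in two bases of $\Ln$. Their determinants thus differ by a positive factor independent of $s$. If $A$ is invertible, it follows that $D_n(0,\theta_0,W)\neq0$ and
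\begin{equation}\label{ratio}
\frac{D_n(s,\theta_0,W)}{D_n(0,\theta_0,W)}=\det(I+sA^{-1}B).
\end{equation}

For $z\in S_1$, the rank one matrix $(\overline{\phi_j(z)}\phi_k(z))_{j,k}$ has trace norm
\begin{equation}\label{K}
K_n(z):=\sum_{j=1}^n|\phi_j(z)|^2=\max\{|p(z)|^2:p\in\Ln,\ \|p\|_\gamma\le1\},
\end{equation}
the reciprocal of the Christoffel function of $\gamma$. Hence the trace norm of $B$ satisfies
\begin{equation}\label{B}
\|B\|_1\le\|e^W\|_\infty\,\tau_n,\qquad\tau_n:=\frac1{2\pi}\int_{-\delta}^{\delta}K_n(-e^{it})dt.
\end{equation}

\section{The Christoffel function on the gap}\label{sec:K}

Let $z_0=e^{i\theta_0}$ and define, with principal square roots,
\begin{equation}\label{R}
R(z)=\begin{cases}-\sqrt{1-z_0z}\,\sqrt{1-\overline{z_0}z},&|z|<1,\\[1mm] z\sqrt{1-z_0/z}\,\sqrt{1-\overline{z_0}/z},&|z|>1.\end{cases}
\end{equation}
We write $F_+$ and $F_-$ for the boundary values of a function $F$ on $S_1$ from the inside and from the outside. The functions $R_\pm$ are jointly continuous in $(\theta_0,z)\in[0,\pi]\times S_1$, and both have square $(z-z_0)(z-\overline{z_0})$. Comparing them at $z=1$ and $z=-1$, we see that $R_+=-R_-$ on $\gamma$ and $R_+=R_-$ on $\gamma^c$. So $R$ is analytic in $\mathbb C\setminus\gamma$.

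\begin{lemma}\label{pointwise}
For $\theta_0\in(0,\pi)$, $n\ge1$ and $|t|<\delta$, we have
\begin{equation}\label{Kbound}
K_n(-e^{it})\le\frac{\pi}{\delta-|t|}\exp\Big(nx_c-\frac{nt^2}{2\delta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=\sin\frac{\theta_0}2=\cos\frac\delta2$ and $\Phi(z)=\frac{z-1+R(z)}{2\kappa}$. From $R^2=(z-1)^2+4\kappa^2z$ we get
\[
\kappa\Phi^2-(z-1)\Phi-\kappa z=0.
\]
Since also $\Phi(0)=-1/\kappa$, the function $\Phi$ has no zeros. For $z=e^{i\theta}$, the substitution $\Phi_\pm=ie^{i\theta/2}w$ turns the quadratic equation into $w+w^{-1}=\frac2\kappa\sin\frac\theta2$. Therefore
\begin{equation}\label{g}
|\Phi_\pm|=1\ \mbox{ on }\gamma,\qquad|\Phi(-e^{it})|\le e^{g(t)},\qquad g(t):=\operatorname{arccosh}\frac{\cos(t/2)}{\kappa}.
\end{equation}
The function $g$ is even, and $2g(0)=x_c$ because $\cosh\ln\tan\frac{\theta_0}4=1/\kappa$. For $0\le t<\delta$, the concavity of the sine gives
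\begin{equation}\label{gprime}
-2g'(t)=\frac{\sin(t/2)}{\sqrt{\sin^2(\delta/2)-\sin^2(t/2)}}\ge\frac{\sin(t/2)}{\sin(\delta/2)}\ge\frac t\delta.
\end{equation}
Thus $2g(t)\le x_c-\frac{t^2}{2\delta}$.

Now let $p$ be a polynomial of degree less than $n$ with $\|p\|_\gamma\le1$. The function $F=p\,\Phi^{-n}$ is analytic off $\gamma$, vanishes at infinity, and has continuous boundary values with $|F_\pm|=|p|$ on $\gamma$. By Cauchy's formula and the Cauchy-Schwarz inequality, for $z=-e^{it}$,
\[
|F(z)|^2=\left|\frac1{2\pi i}\int_\gamma\frac{F_+(\xi)-F_-(\xi)}{\xi-z}d\xi\right|^2\le\frac2\pi\int_\gamma\frac{|d\xi|}{|\xi-z|^2}\le\frac\pi{\delta-|t|}.
\]
In the last step we used that the angular distance $\alpha$ between $\xi$ and $z$ is at least $\delta-|t|$, and that $|\xi-z|\ge2\alpha/\pi$. As $|p(z)|^2\le e^{2ng(t)}|F(z)|^2$, the lemma follows from \eqref{K}.
\end{proof}

The bound \eqref{Kbound} is not integrable at $t=\pm\delta$, so we apply it to a slightly shorter arc. To compare the two arcs, we note that
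\begin{equation}\label{dxc}
\frac{dx_c}{d\theta_0}=-\frac1{\sin(\theta_0/2)},\qquad\mbox{and hence}\quad x_c\le\frac{\delta}{\sin(\epsilon/2)}\quad\mbox{for }\epsilon\le\theta_0<\pi.
\end{equation}

\begin{proposition}\label{trace}
For $n\ge2/\epsilon$ and $\epsilon\le\theta_0<\pi$, we have $\tau_n\le C(n\delta)^{-1/2}e^{x_cn}$.
\end{proposition}

\begin{proof}
Replace $\theta_0$ by $\theta_0-\frac1n\ge\frac\epsilon2$. By \eqref{K}, this can only increase $K_n$. It changes $\delta$ to $L/n$ with $L=n\delta+1$, and by \eqref{dxc} it increases $nx_c$ by at most $1/\sin\frac\epsilon4$. Integrating \eqref{Kbound} for the shorter arc over $|t|<\delta$, with $t=Lu/n$, we obtain
\[
\tau_n\le Ce^{x_cn}\int_0^{1-1/L}\frac{e^{-Lu^2/2}}{1-u}du\le Ce^{x_cn}\Big(\sqrt{2\pi/L}+Le^{-L/8}\Big)\le\frac{Ce^{x_cn}}{\sqrt L},
\]
where the integral has been split at $u=\frac12$.
\end{proof}

\section{Uniform invertibility for $s=0$}\label{sec:A}

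If $W$ is real, then $A\ge e^{\min W}I$. For complex $W$, we will test $e^Wp$ against an element of $\Ln$ which compensates for the argument of $e^W$. It is built from the following version of the Szeg\H{o} function of an arc.

\begin{lemma}\label{szego}
Let $Q$ be a polynomial. For each $\theta_0\in(0,\pi)$ there are real continuous functions $\rho,v$ on $S_1$ such that
\begin{itemize}
\item[(a)] $\rho=0$ on $\gamma^c$, and $v=\Re Q$ on $\gamma$;
\item[(b)] $e^{\rho+iv}$ has no negative Fourier modes, and $e^{-\rho+iv}$ has no positive ones;
\item[(c)] $\rho$ lies in a compact subset of $C(S_1)$ which does not depend on $\theta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be the polynomial part of the expansion of $Q/R$ at infinity. Then $H=Q-RU$ is analytic off $\gamma$ and bounded at infinity. Define $\rho$ and $v$ by
\[
\rho+iv=\frac i2\left(H_++\overline{H_-}\right).
\]
We have $H_+=H_-$ on $\gamma^c$ and $H_++H_-=2Q$ on $\gamma$, which gives (a). The function $\rho+iv$ is the boundary value of $\frac i2\big(H(z)+\overline{H(1/\overline z)}\big)$, which is analytic in the unit disk and continuous up to $S_1$. Hence $e^{\pm(\rho+iv)}$ have no negative modes, and (b) follows by conjugating $e^{-(\rho+iv)}$. Finally, the coefficients of $U$ are polynomials in $\cos\theta_0$. So $\rho$ is jointly continuous in $(\theta_0,z)\in[0,\pi]\times S_1$, and this implies (c).
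\end{proof}

Let $\Pi_+$ and $\Pi_-$ be the orthogonal projections of $L^2(S_1)$ onto the non-negative and the negative Fourier modes. The commutator of $\Pi_\pm$ with multiplication by $b$ has finite rank if $b$ is a trigonometric polynomial. By uniform approximation, it is compact for every continuous $b$.

\begin{proposition}\label{stable}
There are $n_0$ and $C$, depending only on $W$, such that $A$ is invertible and $\|A^{-1}\|\le C$ for all $n\ge n_0$ and all $\theta_0\in(0,\pi)$.
\end{proposition}

\begin{proof}
Fix a polynomial $Q$ with $|\Im W-\Re Q|\le1$ on $S_1$. Then $a=e^{W-i\Re Q}$ is continuous and $\Re a>0$ on $S_1$. Take $\rho,v$ from Lemma \ref{szego}, and let $r=\sup_{\theta_0}\|\rho\|_\infty<\infty$.

Suppose that the statement is false. Then, along a sequence $n\to\infty$, there are angles $\theta_0=\theta_0(n)$ and elements $p=p_n\in\Ln$ with $\|p\|_\gamma=1$ and
\begin{equation}\label{contra}
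\max\left\{|\langle\chi e^Wp,q\rangle|:q\in\Ln,\ \|q\|_\gamma\le1\right\}\to0.
\end{equation}
By (c), we may assume that $\rho$ converges uniformly. Put $u=\chi e^{iv}p$, so that $\|u\|=1$ and, by (a), $\chi e^Wp=au$. Each fixed monomial $z^j$, $j\in\mathbb Z$, belongs to $\Ln$ for large $n$, so \eqref{contra} shows that every Fourier coefficient of $au$ tends to $0$. Thus $au$, and with it $u$, tends to $0$ weakly in $L^2(S_1)$. Since the commutators are compact, we have, in $L^2(S_1)$ norm,
\begin{equation}\label{comm}
\Pi_\pm(au)=a\,\Pi_\pm u+o(1),\qquad\Pi_\pm(e^{\mp\rho}u)=e^{\mp\rho}\,\Pi_\pm u+o(1).
\end{equation}

Consider the test function
\[
q=\Pi_-(e^{\rho+iv}p)+\Pi_+(e^{-\rho+iv}p).
\]
By (b), the first term only contains modes from $-\lfloor n/2\rfloor$ to $-1$, and the second only modes from $0$ to $\lceil n/2\rceil-1$. So $q\in\Ln$. Now split $p=\chi p+(1-\chi)p$. Because $\rho=0$ on $\gamma^c$, the second part contributes $(\Pi_-+\Pi_+)(e^{iv}(1-\chi)p)=e^{iv}(1-\chi)p$ to $q$, and this vanishes on $\gamma$. Hence
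\[
q=\Pi_-(e^\rho u)+\Pi_+(e^{-\rho}u)\qquad\mbox{on }\gamma.
\]
In particular $\|q\|_\gamma\le2e^r$. As $au$ is supported on $\gamma$, we get from \eqref{comm} that
\begin{align*}
\langle\chi e^Wp,q\rangle&=\langle\Pi_-(au),\Pi_-(e^\rho u)\rangle+\langle\Pi_+(au),\Pi_+(e^{-\rho}u)\rangle\\
&=\frac1{2\pi}\int_0^{2\pi}a\left(e^\rho|\Pi_-u|^2+e^{-\rho}|\Pi_+u|^2\right)d\theta+o(1).
\end{align*}
Since $\|\Pi_-u\|^2+\|\Pi_+u\|^2=1$, the real part of the right hand side is at least $e^{-r}\min\Re a+o(1)$. This contradicts \eqref{contra}.
\end{proof}

\section{Estimates for $D_n(s,\theta_0,W)$}\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}

The assumption $\epsilon\le\theta_0\le\pi-\frac Mn$ forces $n\ge M/\pi$, so Propositions \ref{trace} and \ref{stable} apply if $M$ is large. Together with \eqref{B}, they show that $X=sA^{-1}B$ satisfies
\[
\|X\|_1\le s\,\|A^{-1}\|\,\|B\|_1\le C\eta,
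\]
with $C$ independent of $M$. For $s\le e^{-x_cn}$ we have $\eta\le M^{-1/2}$, so we can fix $M$ such that $\|X\|_1\le\frac12$. Then $I+X$ is invertible, and by \eqref{ratio},
\[
\left|\ln D_n(s,\theta_0,W)-\ln D_n(0,\theta_0,W)\right|=\Big|\sum_{m\ge1}\frac{(-1)^{m-1}}m\tr X^m\Big|\le2\|X\|_1.
\]
This proves \eqref{mainbound}. If $\delta\ge\epsilon$, then $\eta\le\epsilon^{-1/2}n^{-1/2}e^{x_cn}s$, which is the last assertion. To obtain \eqref{o1}, fix any $N>0$. If $n\delta\ge N$, then $\eta\le N^{-1/2}$. Otherwise $\eta\le M^{-1/2}e^{N/\sin(\epsilon/2)}s$, by \eqref{dxc}. Hence $\eta\to0$ uniformly as $s\to0$.\qed

\subsection{Proof of Proposition \ref{sharp}}

For real $W$ we have $A\ge e^{\min W}I$ and $B\ge0$, so $X=sA^{-1}B$ is similar to the non-negative matrix $sA^{-1/2}BA^{-1/2}$. If $\lambda$ is its largest eigenvalue, then
\[
\ln(1+\lambda)\le\ln\det(I+X)\le\tr X\le C\eta,
\]
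by \eqref{B} and Proposition \ref{trace}. By the variational characterization of $\lambda$, it remains to find a non-zero polynomial $p$ of degree less than $n$ with
\begin{equation}\label{goal}
\|(1-\chi)p\|^2\ge c\,(n\delta)^{-1/2}e^{x_cn}\|p\|_\gamma^2.
\end{equation}
Let $m=\lceil1/\delta\rceil\le n$ and $\ell=n-m$. With $\kappa=\sin\frac{\theta_0}2$ and $T_\ell$ the Chebyshev polynomial of the first kind, take
\[
p(e^{i\theta})=e^{i\ell\theta/2}\,T_\ell\Big(\frac{\sin(\theta/2)}\kappa\Big)\cdot\frac1m\sum_{j=0}^{m-1}(-e^{i\theta})^j.
\]
Since $T_\ell$ has the parity of $\ell$, this is a polynomial in $e^{i\theta}$ of degree at most $n-1$. On $\gamma$ the Chebyshev factor is bounded by $1$, so Parseval's identity gives $\|p\|_\gamma^2\le1/m\le\delta$.

Next, let $\theta=\pi+t$ with $|t|\le\frac12\sqrt{\delta/n}$, which implies $|t|\le\delta/2$. Then $(m-1)|t|\le\frac12$, so the average over $j$ has real part at least $\frac12$. The Chebyshev factor equals $\cosh(\ell g(t))\ge\frac12e^{\ell g(t)}$, with $g$ as in \eqref{g}. On $[0,\delta/2]$ the square root in \eqref{gprime} is at least $\sin\frac\delta4\ge\frac\delta8$, so that $-2g'(t)\le4t/\delta$ there. Consequently $2g(t)\ge x_c-2t^2/\delta\ge x_c-\frac1{2n}$. Moreover $mx_c\le C$, by \eqref{dxc}. Therefore
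\[
|p(-e^{it})|^2\ge\tfrac1{16}e^{\ell x_c-1/2}\ge c\,e^{x_cn}.
\]
Integrating over these values of $t$, we find $\|(1-\chi)p\|^2\ge c\sqrt{\delta/n}\,e^{x_cn}$. Since $\|p\|_\gamma^2\le\delta$, this proves \eqref{goal}.\qed

\begin{thebibliography}{99}
\bibitem{BDIK} T. Bothner, P. Deift, A. Its, and I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I, \emph{Comm. Math. Phys.} \textbf{337} (2015), 1397--1463; arXiv:1407.2910.
\bibitem{CC} C. Charlier and T. Claeys, Asymptotics for Toeplitz determinants: perturbation of symbols with a gap, \emph{J. Math. Phys.} \textbf{56} (2015), 022705; arXiv:1409.0435.
\bibitem{CC2} C. Charlier and T. Claeys, Thinning and conditioning of the Circular Unitary Ensemble, \emph{Random Matrices Theory Appl.} \textbf{6} (2017), 1750007; arXiv:1604.08399.
\bibitem{Ciarlet} P. Ciarlet Jr., $T$-coercivity: application to the discretization of Helmholtz-like problems, \emph{Comput. Math. Appl.} \textbf{64} (2012), 22--34.
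\bibitem{DIK} P. Deift, A. Its, and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher-Hartwig singularities, \emph{Ann. of Math.} \textbf{174} (2011), 1243--1299.
\bibitem{DIKhist} P. Deift, A. Its, and I. Krasovsky, Toeplitz matrices and Toeplitz determinants under the impetus of the Ising model: some history and some recent results, \emph{Comm. Pure Appl. Math.} \textbf{66} (2013), 1360--1438.
\bibitem{DK} M. Duits and R. Kozhan, Relative Szeg\H{o} asymptotics for Toeplitz determinants, \emph{Int. Math. Res. Not.} (2019), 5441--5496; arXiv:1611.01020.
\bibitem{GF} I. Gohberg and I. Feldman, \emph{Convolution equations and projection methods for their solution}, Transl. Math. Monographs \textbf{41}, Amer. Math. Soc., 1974.
\bibitem{Krasovsky} I. Krasovsky, Gap probability in the spectrum of random matrices and asymptotics of polynomials orthogonal on an arc of the unit circle, \emph{Int. Math. Res. Not.} (2004), 1249--1272.
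\bibitem{Slepian} D. Slepian, Some asymptotic expansions for prolate spheroidal wave functions, \emph{J. Math. and Phys.} \textbf{44} (1965), 99--140.
\bibitem{Slepian2} D. Slepian, Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: the discrete case, \emph{Bell System Tech. J.} \textbf{57} (1978), 1371--1430.
\bibitem{Widom} H. Widom, The strong Szeg\H{o} limit theorem for circular arcs, \emph{Indiana Univ. Math. J.} \textbf{21} (1971), 277--283.
\end{thebibliography}

\end{document}
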